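\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\lleq}{\mathrel{\triangleleft}}
\newcommand{\fleq}{\preccurlyeq}
\newcommand{\test}{\trianglelefteq}
\newcommand{\Norm}{\operatorname{Norm}}
\newcommand{\Post}{\operatorname{Post}}
\newcommand{\pre}{\operatorname{pre}}
\newcommand{\elapse}[1]{\overrightarrow{#1}}

\title{Handling diagonal constraints in timed automata\\ with a quadratic test}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
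\maketitle

\begin{abstract}
Forward analysis of a timed automaton enumerates zones and discards those that
are simulated by a zone seen earlier. With $n$ clocks and $d$ diagonal
constraints, the simulation test of Gastin, Mukherjee and Srivathsan takes time
$\Oo(2^d n^2)$, and the relation it decides is coNP-complete.

We give a sound test that takes time $\Oo(n^2)$ for every $d$, splits no zone,
and still makes the enumeration terminate. It rests on a normalisation of zones
that has finite range and is exact for diagonal constraints. For maximal
constant $M$, at most $n!\,8^n(2M+2)^{n^2}$ zones are stored per state, and no
simulation can lower the exponent of $M$ below $n^2-1$. The test extends to all
the updateable timed automata treated by these authors.
\end{abstract}

\section{Introduction}

A timed automaton~\cite{AD94} is a finite automaton with real-valued
\emph{clocks}, which grow at a common rate and can be tested and reset by
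transitions. A test may bound one clock, as in $x\le 5$, or the difference of
two clocks, as in $x-y\le 5$. Tests of the second kind are called \emph{diagonal
constraints}. They can be eliminated~\cite{BPDG98}, but at an exponential cost
in the number of states~\cite{BC05}.

Tools decide reachability by a forward enumeration of \emph{zones}, which are
sets of clock valuations described by difference constraints. There may be
infinitely many reachable zones, and two ways of stopping the enumeration are in
use~\cite{BGHSS22}. One can \emph{extrapolate} each zone to a larger one from a
finite family, or one can discard a zone when an earlier zone \emph{simulates}
it. Without diagonal constraints both methods work well, and the standard
$LU$-simulation~\cite{BBLP06} can be tested in time $\Oo(n^2)$ for $n$
clocks~\cite{HSW16}. With diagonal constraints, Bouyer~\cite{Bou04} found an
automaton on which every extrapolation of finite range is unsound. The
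simulations proposed since then have coNP-complete tests. As this test is run
between each new zone and the stored ones, it is the dominant operation of the
algorithm.

\medskip\noindent\emph{Related work.}
Bengtsson and Yi~\cite{BY04} split each zone along the diagonal constraints,
which may produce exponentially many pieces. Bouyer, Laroussinie and
Reynier~\cite{BLR05} eliminate diagonals on demand in a refinement loop.
Morb\'e and Scholl~\cite{MS12} normalise general, possibly non-convex, symbolic
sets by moving valuations inside their regions. Gastin, Mukherjee and Srivathsan
avoided splitting, first with a simulation tested by an SMT
solver~\cite{GMS18}, and then with the $\Gg$-simulation~\cite{GMS19}, which is
our starting point. They test it in time $\Oo(2^d n^2)$, where $d$ is the number
of diagonal constraints, prove that non-simulation is NP-complete, and extend
the method to clock updates. Later work improved the computation of the sets
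$\Gg$~\cite{GMS20} and carried the simulation over to richer
models~\cite{AGGS24,AGGJS23}. We know of no earlier polynomial-time test between
unsplit zones that ensures termination with diagonal constraints.

The papers~\cite{AGGS24,AGGJS23} prove finiteness from invariants of
\emph{reachable} zones. We follow that strategy with a different invariant. We
also use the well-known fact that reachable zones order the clocks (see for
instance~\cite{HSW12}).

\medskip\noindent\emph{Our contributions.}
We remove the factor $2^d$. Let $M$ be the maximal constant of the automaton. We
show that in a reachable zone the bounds on clock differences add up along the
order of the clocks, with an error of at most $M$ at each intermediate clock
(Section~\ref{sec:shape}). This leads to an operator $\Norm$, computable in time
$\Oo(n^2)$, that replaces a reachable zone by a bisimilar zone with constants at
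most $n(5M+1)$ (Section~\ref{sec:norm}). Bouyer's impossibility result does not
apply because $\Norm(Z)$ need not contain $Z$.

From $\Norm$ we obtain a quadratic test that is sound and ensures termination
(Theorem~\ref{thm:main}). At states where no diagonal constraint is relevant, it
is exactly the $LU$-simulation test. Elsewhere it may accept fewer pairs than the
test of~\cite{GMS19}, so on a given automaton it may store more zones. Two lower
bounds put this loss in perspective. Unless $\mathrm P=\mathrm{NP}$, some loss is
unavoidable in polynomial time, even on reachable zones
(Theorem~\ref{thm:hard}). In the worst case, no simulation improves the exponent
of $M$ in our bound on the number of zones by more than one
(Theorem~\ref{thm:lower}).

Finally, we extend the quadratic test to every updateable timed automaton
covered by~\cite{GMS19}. For the larger class of~\cite{GMS20}, the same test
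works after a polynomial-time preprocessing of each zone
(Section~\ref{sec:updates}). All results are theoretical; we report no
experiments.

\section{Preliminaries}

Let $X$ be a set of $n\ge1$ clocks and let $X_0=X\cup\{0\}$. A \emph{valuation}
is a map $v\colon X_0\to\mathbb R_{\ge0}$ with $v(0)=0$. The valuation $v+\delta$
adds $\delta\ge0$ to every clock of $X$. A \emph{renaming} is a map
$\rho\colon X_0\to X_0$ with $\rho(0)=0$, and it acts by $v\mapsto v\circ\rho$. A
\emph{reset} is a renaming that sends some clocks to $0$ and fixes the others.

An \emph{atom} is a constraint $x-y\lleq c$ with $x,y\in X_0$, $c\in\mathbb Z$
and ${\lleq}\in\{<,\le\}$. It is \emph{diagonal} if $x,y$ are distinct clocks of
$X$, and \emph{$M$-bounded} if $|c|\le M$, where $M\in\mathbb N$. A \emph{guard}
is a conjunction of atoms.

A \emph{timed automaton} $\Aa$ has finitely many states, an initial state $q_0$,
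a set of accepting states, and finitely many transitions $t=(q,g,\rho,q')$ with a
guard $g$ and a reset $\rho$. From a configuration $(q,v)$ one can wait and reach
$(q,v+\delta)$. If $v\models g$, one can also take $t$ and reach
$(q',v\circ\rho)$. Runs start in $(q_0,\mathbf 0)$. Until
Section~\ref{sec:updates}, $M$ is such that all atoms of $\Aa$ are $M$-bounded.

\subsubsection*{Zones and distance graphs}

A \emph{zone} is the set of valuations satisfying a guard. We write
$\elapse Z=\{v+\delta\mid v\in Z,\ \delta\ge0\}$ and call $Z$ \emph{time-elapsed}
if $Z=\elapse Z$. The \emph{zone graph} has the initial node $(q_0,Z_0)$ with
$Z_0=\elapse{\{\mathbf 0\}}$. The $t$-successor of $(q,Z)$ is $(q',\Post_t(Z))$,
where $\Post_t(Z)=\elapse{(Z\cap g)\circ\rho}$, provided this zone is non-empty.
A sequence of transitions labels a path from the initial node iff it labels a
run.

For a non-empty zone $Z$ put
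\[
  Z_{xy}=\sup\{v(y)-v(x)\mid v\in Z\}\in\mathbb Z\cup\{\infty\}.
\]
The \emph{canonical atoms} of $Z$ are $y-x\lleq_{xy}Z_{xy}$ for $x\neq y$ and
$Z_{xy}<\infty$, where $\lleq_{xy}$ is strict iff the supremum is not attained.
They define $Z$, and zones are stored as matrices of canonical atoms. Running
times count arithmetic operations.

We view a constraint $y-x\lleq c$, with $c$ real, as an edge $x\to y$ of weight
$c$, and use two standard facts~\cite{BY04}. A system of such constraints has no
solution iff its graph has a simple \emph{negative} cycle, that is, one of weight
below $0$, or of weight $0$ with a strict edge. If the system defines a non-empty
zone $Z$, then $Z_{xy}$ is the least weight of a path from $x$ to $y$.

\subsubsection*{Simulations}

A \emph{simulation} is a preorder on configurations, relating only
configurations with the same state, in which the larger configuration can match
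every delay by a delay and every transition by the same transition. A relation
$\fleq$ on valuations is lifted to zones as usual: $Z\fleq Z'$ if every $v\in Z$
has some $v'\in Z'$ with $v\fleq v'$.

Given bounds $L,U\colon X\to\mathbb N\cup\{-\infty,\infty\}$, write
$v\fleq_{LU}v'$ if for every clock $x$,
\[
 v'(x)<v(x)\ \Rightarrow\ L(x)<v'(x)
 \qquad\text{and}\qquad
 v(x)<v'(x)\ \Rightarrow\ U(x)<v(x).
\]
This is the preorder of~\cite{BBLP06}, except that we allow the bound $\infty$.

Let $\Gg$ be a finite set of atoms. Write $v\sqsubseteq_\Gg v'$ if
$v+\delta\models\varphi$ implies $v'+\delta\models\varphi$ for all
$\varphi\in\Gg$ and $\delta\ge0$. Let $L_\Gg(x)$ and $U_\Gg(x)$ be the largest
$c\ge0$ such that $\Gg$ contains an atom $c\lleq x$, respectively $x\lleq c$, and
$-\infty$ if there is none. Write $v\sqsubseteq^{LU}_\Gg v'$ if
$v\fleq_{L_\Gg U_\Gg}v'$ and $v'$ satisfies every diagonal atom of $\Gg$ that $v$
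satisfies. This is the relation tested in~\cite{GMS19}.

\begin{theorem}[\cite{GMS19}]\label{thm:gms}
The preorder $\sqsubseteq^{LU}_\Gg$ is contained in $\sqsubseteq_\Gg$. For every
timed automaton one can compute finite sets $\Gg(q)$ of $M$-bounded atoms such
that relating $(q,v)$ to $(q,v')$ when $v\sqsubseteq_{\Gg(q)}v'$ is a simulation.
\end{theorem}

The \emph{enumeration with a test} first stores the initial node. It then
computes the successors of the stored nodes in any order. A successor $(q,Z)$ is
stored unless the test accepts $(Z,Z')$ for some stored node $(q,Z')$.

\begin{lemma}\label{lem:generic}
Suppose that the test only accepts pairs related by a fixed simulation. When the
enumeration ends, every reachable node is simulated by a stored node. In
particular, an accepting state is reachable iff it occurs in a stored node.
\end{lemma}
\begin{proof}
Stored nodes are reachable. If $(q,Z)$ is simulated by a stored node $(q,Z')$,
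then its $t$-successor is simulated by that of $(q,Z')$, which is either stored
or simulated by a stored node. Conclude by induction and transitivity.
\end{proof}

\section{The shape of reachable zones}\label{sec:shape}

Bounds in a zone always satisfy $Z_{xz}\le Z_{xy}+Z_{yz}$. We will see that in a
reachable zone this inequality is almost an equality when $y$ lies between $x$
and $z$. The reason is that a guard cannot jump over $y$ by more than $M$. Given
an enumeration $x_0=0,x_1,\dots,x_n$ of $X_0$, we abbreviate $Z_{x_ix_j}$ to
$Z_{ij}$ and $v(x_i)$ to $v_i$. We say that $k$ is \emph{between} $i$ and $j$ if
$i\le k\le j$ or $j\le k\le i$.

\begin{definition}[$M$-additive zones]
A non-empty zone $Z$ is \emph{$M$-additive} if there is an enumeration
$x_0=0,x_1,\dots,x_n$ of $X_0$ such that
\begin{enumerate}[nosep]
\item[(O)] $v_0\le v_1\le\dots\le v_n$ for all $v\in Z$;
\item[(A)] $Z_{ik}+Z_{kj}\le Z_{ij}+M$ whenever $k$ is between $i$ and $j$.
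\end{enumerate}
\end{definition}

Two enumerations satisfying (O) differ only by exchanging clocks that are equal
throughout $Z$, so the choice does not matter. One is found by sorting, since
$x\le y$ holds throughout $Z$ iff $Z_{yx}\le0$.

\begin{lemma}\label{lem:closure}
Let $Z$ be $M$-additive, $g$ a guard with $M$-bounded atoms, and $\rho$ a
renaming. Then $Z\cap g$ (if non-empty), $Z\circ\rho$ and $\elapse Z$ are
$M$-additive.
\end{lemma}
\begin{proof}
\emph{Guards.} Let $Y=Z\cap g$, which inherits (O). Consider the graph formed by
the canonical atoms of $Z$ and the atoms of $g$. We claim that for every edge
$a\to b$ of weight $c$ and every $k$ between $a$ and $b$,
\begin{equation}\label{eq:edge}
  Y_{ak}+Y_{kb}\le c+M .
\end{equation}
For an edge of $Z$ this follows from (A) and $Y\subseteq Z$. Consider an atom
$x_b-x_a\lleq c$ of $g$. If $a\le k\le b$, then $Y_{ak},Y_{kb}\le c$ by (O), and
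$2c\le c+M$. If $b\le k\le a$, then $Y_{ak},Y_{kb}\le0$ by (O), and $0\le c+M$.
This proves the claim.

Property (A) is trivial if $k\in\{i,j\}$ or $Y_{ij}=\infty$. Otherwise take a
shortest path from $i$ to $j$. It contains an edge $a\to b$, of weight $c$ say,
with $k$ between $a$ and $b$. By the triangle inequality and~\eqref{eq:edge},
\[
 Y_{ik}+Y_{kj}\le Y_{ia}+Y_{ak}+Y_{kb}+Y_{bj}\le Y_{ia}+c+Y_{bj}+M=Y_{ij}+M .
\]

\emph{Renamings.} Enumerate $X_0$ as $x'_0=0,x'_1,\dots,x'_n$ so that
$\rho(x'_i)=x_{f(i)}$ with $f$ non-decreasing. In this enumeration
$(Z\circ\rho)_{ij}=Z_{f(i)f(j)}$, so (O) and (A) carry over.

\emph{Time elapse.} Property (O) is kept, and the only change in the matrix is
that the entries $Z_{0j}$ with $j\ge1$ become $\infty$. Let $k$ be strictly
between $i$ and $j$, so that $k\neq0$. If $i=0$, the right side of (A) is
$\infty$. If $i\ne0$, no changed entry is involved.
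\end{proof}

The zone $\{\mathbf 0\}$ is $M$-additive, which gives the invariant we need.

\begin{corollary}\label{cor:reach}
Every reachable zone of $\Aa$ is time-elapsed and $M$-additive.
\end{corollary}

\section{A new normalisation}\label{sec:norm}

We first say which valuations the normalisation may confuse.

\begin{definition}[the relation $\sim_M$]
Write $v\sim_M v'$ if, for all $x,y\in X_0$, the numbers $v(x)-v(y)$ and
$v'(x)-v'(y)$ are equal, or both above $M$, or both below $-M$. Write
$Z\approx_M Z'$ if the two zones meet the same classes of $\sim_M$.
\end{definition}

\begin{lemma}\label{lem:bisim}
If $v\sim_Mv'$, then $v$ and $v'$ satisfy the same $M$-bounded atoms,
$v+\delta\sim_Mv'+\delta$, and $v\circ\rho\sim_Mv'\circ\rho$. Moreover
$v\sqsubseteq^{LU}_\Gg v'$ for every finite set $\Gg$ of $M$-bounded atoms.
\end{lemma}
\begin{proof}
The claim on atoms is immediate. Taking $y=0$ shows that $v(x)$ and $v'(x)$ are
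equal or both above $M$. This remains true after a delay, which changes no other
difference. It also gives $v\fleq_{L_\Gg U_\Gg}v'$. Every difference in
$v\circ\rho$ is a difference in $v$, and likewise for $v'$.
\end{proof}

Fix an $M$-additive zone $Z$ with its enumeration. For $1\le k\le n$, the
\emph{$k$-th gap} of a valuation is $v_k-v_{k-1}$. Its infimum and supremum over
$Z$ are
\[
  \ell_k=-Z_{k,k-1}\ge0\qquad\text{and}\qquad u_k=Z_{k-1,k}.
\]
We will use the following observation. If two valuations satisfy (O), and their
$k$-th gaps are equal or both above $M$ for each $k$, then they are
$\sim_M$-equivalent.

A gap can carry large constants in two ways. If $\ell_k$ is large, we shorten the
gap by a translation. If $u_k-\ell_k$ is large, we forget all upper bounds across
it.

\begin{definition}[the operator $\Norm$]\label{def:norm}
Call gap $k$ \emph{loose} if $u_k>\ell_k+4M$. Put $e_k=\max(0,\ell_k-M-1)$ and
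$s_i=e_1+\dots+e_i$, with $s_0=0$. The zone $\Norm(Z)$ is given by the matrix
\[
 \Norm(Z)_{ij}=\begin{cases}
   \infty & \text{if $i<k\le j$ for some loose gap $k$,}\\
   Z_{ij}+s_i-s_j & \text{otherwise,}
 \end{cases}
\]
where finite entries keep their strictness.
\end{definition}

\begin{example}
In Bouyer's counterexample~\cite{Bou04} we have $M=3$, and a loop taken $\alpha$
times leads to the zone $Z^{(\alpha)}$ defined by
\[
  1\le x_2-x_1\le3,\qquad 1\le x_4-x_3\le3,\qquad x_3-x_1=x_4-x_2=2\alpha+5 .
\]
Extrapolation goes wrong because it loses the implied equality
$x_2-x_1=x_4-x_3$. Here the third gap ranges over $[2\alpha+2,2\alpha+4]$, so it
is not loose and is only shortened. We get $\Norm(Z^{(\alpha)})=Z^{(1)}$ for all
$\alpha\ge1$, and the equality survives.
\end{example}

The next lemma shows that no such hidden relation can cross a loose gap.

\begin{lemma}\label{lem:cut}
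Let gap $k$ of $Z$ be loose. Let $Y$ be defined by the canonical atoms of $Z$
other than those in positions $(i,j)$ with $i<k\le j$. Then these atoms are the
canonical atoms of $Y$, the zone $Y$ is $M$-additive, and $Y\approx_MZ$.
\end{lemma}
\begin{proof}
Since $Z\subseteq Y$, the remaining atoms are still tight. The deleted entries
are $\infty$ in $Y$, because $x_k,\dots,x_n$ can be increased together without
leaving $Y$. The atoms in positions $(i,i-1)$ remain, so (O) holds. If $m$ is
between $i$ and $j$ and position $(i,m)$ or $(m,j)$ is deleted, then so is
$(i,j)$. Hence (A) holds.

It remains to find, for $v\in Y$, an equivalent valuation in $Z$. Let
$\theta=\ell_k+2M+\frac12$. If the $k$-th gap of $v$ is at most $\theta$, let
$v'=v$. Otherwise obtain $v'$ by lowering this gap to $\theta$ and keeping the
other gaps. As $\theta>M$, we have $v\sim_Mv'$.

Atoms of $Z$ between two indices on the same side of the gap hold in $v'$ because
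they hold in $v$. Let $i<k\le j$. Two applications of (A) in each direction give
\begin{align}
  Z_{i,k-1}+u_k+Z_{kj}&\le Z_{ij}+2M,\label{eq:up}\\
  Z_{jk}-\ell_k+Z_{k-1,i}&\le Z_{ji}+2M.\label{eq:down}
\end{align}
If $Z_{ij}$ is finite, then so is $u_k$, and $u_k\ge\ell_k+4M+1$.
By~\eqref{eq:up},
\[
  v'_j-v'_i\le Z_{i,k-1}+\theta+Z_{kj}\le Z_{ij}+2M+\theta-u_k<Z_{ij}.
\]
The atom in position $(j,i)$ is an atom of $Y$, so it holds if $v'=v$. Otherwise
the $k$-th gap of $v'$ equals $\theta$, and by~\eqref{eq:down},
\[
  v'_i-v'_j\le Z_{jk}-\theta+Z_{k-1,i}\le Z_{ji}+2M+\ell_k-\theta<Z_{ji}.
\]
Thus $v'\in Z$.
\end{proof}

From now on we write $\beta(n,M)=n!\,8^n\,(2M+2)^{n^2}$.

\begin{theorem}\label{thm:norm}
Let $Z$ be a time-elapsed $M$-additive zone.
\begin{enumerate}[nosep]
\item $\Norm(Z)$ is time-elapsed and $M$-additive, and $\Norm(Z)\approx_MZ$.
\item The matrix of Definition~\ref{def:norm} is canonical, and can be computed
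in time $\Oo(n^2)$.
\item Its finite entries have absolute value at most $n(5M+1)$.
\item As $Z$ varies, $\Norm(Z)$ takes at most $\beta(n,M)$ values.
\end{enumerate}
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:cut} to the loose gaps one after the other. Each application
leaves every $\ell_k$, and the $u_k$ of the other gaps, unchanged. Then translate
the resulting zone by subtracting $s_i$ from $x_i$. This lowers the $k$-th gap of
every valuation by $e_k$, and if $e_k>0$ the new gap is at least $M+1$. So the
translation preserves (O) and maps each valuation to an equivalent one. It also
preserves (A) and canonicity, and it yields the matrix of
Definition~\ref{def:norm}. The entries in positions $(0,j)$, $j\geq1$, remain
infinite. This proves the first two items, since prefix sums of the $e_k$ and
prefix counts of the loose gaps give each entry in constant time.

Let $Y=\Norm(Z)$. Its gaps satisfy $0\le\ell_k\le M+1$, and either $u_k=\infty$
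or $\ell_k\le u_k\le\ell_k+4M$. For $k$ strictly between $i$ and $j$,
\begin{equation}\label{eq:sandwich}
  Y_{ik}+Y_{kj}-M\le Y_{ij}\le Y_{ik}+Y_{kj}.
\end{equation}
By induction on $j-i>0$, we get $0\le-Y_{ji}\le(j-i)(2M+1)$, and
$0\le Y_{ij}\le(j-i)(5M+1)$ if $Y_{ij}$ is finite. This is the third item.

For the count, put $\gamma=2M+2$. There are $n!$ enumerations. Row $0$ is fixed,
which leaves $n^2$ off-diagonal entries. We choose them, with their strictness,
by increasing $|i-j|$. An entry $(k,k-1)$ has at most $2(M+2)\le2\gamma$ values.
Given that one, the entry $(k-1,k)$ has at most $8M+3\le4\gamma$ values.
By~\eqref{eq:sandwich}, every other entry has at most $\gamma$ values. The
product is at most $\beta(n,M)$.
\end{proof}

So $\Norm$ can take the place of extrapolation in the classical algorithm.

\begin{corollary}
Apply $\Norm$ to $Z_0$ and after every successor computation. The resulting graph
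has at most $\beta(n,M)$ nodes per state of $\Aa$. A finite sequence of
transitions labels a path from its initial node iff it labels a run of $\Aa$.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:closure} and Theorem~\ref{thm:norm}, all zones met are
time-elapsed and $M$-additive, which gives the bound. By Lemma~\ref{lem:bisim},
$Z\approx_MZ'$ implies $\Post_t(Z)\approx_M\Post_t(Z')$. By induction, the zone
reached along a sequence is $\approx_M$-equivalent to the zone reached in the
zone graph. One is therefore empty iff the other is.
\end{proof}

\section{Algorithm for $Z\test_\Gg Z'$}\label{sec:algo}

Inclusion of normal forms is already a quadratic test that ensures termination.
However, it ignores the state-based bounds that make the diagonal-free algorithms
effective. To keep them, we treat a diagonal atom $x-y\lleq c$ as an infinite
upper bound on $x$ together with an infinite lower bound on $y$. Finiteness will
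come from $\Norm$.

\begin{definition}[the relation $\test_\Gg$]
Let $\Gg$ be a finite set of $M$-bounded atoms. Obtain $L^*,U^*$ from
$L_\Gg,U_\Gg$ by setting $U^*(x)=L^*(y)=\infty$ for every diagonal atom
$x-y\lleq c$ of $\Gg$. For time-elapsed $M$-additive zones, write
$Z\test_\Gg Z'$ if $\Norm(Z)\fleq_{L^*U^*}\Norm(Z')$.
\end{definition}

\begin{lemma}\label{lem:star}
If $v\fleq_{L^*U^*}v'$, then $v\sqsubseteq^{LU}_\Gg v'$.
\end{lemma}
\begin{proof}
Raising bounds only shrinks the preorder, so $v\fleq_{L_\Gg U_\Gg}v'$. For a
diagonal atom $x-y\lleq c$ of $\Gg$, the infinite bounds force $v'(x)\le v(x)$
and $v'(y)\ge v(y)$.
\end{proof}

For finite bounds, the following test is due to Herbreteau, Srivathsan and
Walukiewicz~\cite{HSW16}. We give a proof that covers infinite bounds too.

\begin{lemma}\label{lem:hsw}
Let $Z,Z'$ be non-empty zones, and put $L(0)=U(0)=\infty$. Then
$Z\not\fleq_{LU}Z'$ iff $Z'$ has a canonical atom $y-x\lleq c$ such that
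\begin{enumerate}[nosep,label=(\roman*)]
\item some $v\in Z$ has $v(x)\le\min(U(x),L(y)-c)$, and
\item some $v\in Z$ violates $y-x\lleq c$.
\end{enumerate}
This can be decided in time $\Oo(n^2)$.
\end{lemma}
\begin{proof}
Fix $v$. The conditions for $v\fleq_{LU}v'$ define a box of vectors $v'$, which
contains $v$. In this box, $x$ has the upper bound $v(x)$ if $v(x)\le U(x)$, and
no upper bound otherwise. The lower bound on $y$ says that $v'(y)\ge v(y)$ or
$v'(y)>L(y)$.

All edges of the box touch the vertex $0$. Hence, on a simple negative cycle in
the union of the box and $Z'$, the edges of $Z'$ form one path, which can be
replaced by a single canonical atom. So the box misses $Z'$ iff it misses some
canonical atom $y-x\lleq c$ of $Z'$. By the description of the box, this happens
iff $v(x)\le U(x)$, $v(x)+c\le L(y)$, and $v$ violates the atom.

Thus $Z\not\fleq_{LU}Z'$ iff, for some canonical atom of $Z'$, one $v\in Z$
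satisfies both (i) and (ii). Each of these conditions is constant or is an edge
entering $x$, and a simple cycle uses at most one edge entering $x$. So they can
be satisfied together in $Z$ iff each can be satisfied separately. Finally, (i)
is decided by the entry $(x,0)$ of $Z$, and (ii) by the entry $(x,y)$.
\end{proof}

The bounds $L^*,U^*$ are computed once for each state. The test then normalises
the two zones and checks (i) and (ii) for each pair $x,y$.

\begin{theorem}\label{thm:main}
Let $\Aa$ be a timed automaton with $n$ clocks, maximal constant $M$, and any
number of diagonal constraints. On the reachable zones of a state $q$, the
relation $\test_{\Gg(q)}$ is a preorder with the following properties.
\begin{enumerate}[nosep]
\item It can be decided in time $\Oo(n^2)$.
\item $Z\test_{\Gg(q)}Z'$ implies $Z\sqsubseteq^{LU}_{\Gg(q)}Z'$. The converse
holds if $\Gg(q)$ has no diagonal atom.
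\item The enumeration with this test decides reachability. In any search order,
it stores at most $\beta(n,M)=n!\,8^n(2M+2)^{n^2}$ nodes per state.
\end{enumerate}
\end{theorem}
\begin{proof}
The relation is defined on reachable zones by Corollary~\ref{cor:reach}, and it
is a preorder because $\fleq_{L^*U^*}$ is one. The first item follows from
Theorem~\ref{thm:norm} and Lemma~\ref{lem:hsw}.

By Theorem~\ref{thm:norm} and Lemma~\ref{lem:bisim}, a zone and its normal form
are related by $\sqsubseteq^{LU}_{\Gg(q)}$ in both directions. With
Lemma~\ref{lem:star}, this gives the implication in the second item. Without
diagonal atoms, $\fleq_{L^*U^*}$ is equal to $\sqsubseteq^{LU}_{\Gg(q)}$, which
gives the converse.

The test accepts zones with equal normal forms. So the stored zones of a state
have distinct normal forms, and there are at most $\beta(n,M)$ of them.
Correctness follows from Theorem~\ref{thm:gms} and Lemma~\ref{lem:generic}.
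\end{proof}

The third item stays true if the test also accepts further pairs in
$\sqsubseteq_{\Gg(q)}$. One may for instance add plain inclusion, or the
procedure of~\cite{GMS19} cut off after a fixed number of recursive calls, and
remain quadratic. In particular, the bound $\beta(n,M)$ also holds for the
algorithm of~\cite{GMS19}.

\subsection*{Hardness of exact tests on reachable zones}

One would like a polynomial test that accepts every pair in $\sqsubseteq_\Gg$.
The hardness results of~\cite{GMS18,GMS19} are stated for given simulations and
arbitrary zones. They leave open whether reachability, or a simulation with
larger constants, could help. We show that neither does.

\begin{theorem}\label{thm:hard}
Let $K\ge M$ be any integer computable, in binary, from $\Aa$ in polynomial time.
Consider a procedure whose input is $\Aa$ and two reachable nodes $(q,Z)$ and
$(q,Z')$. Suppose that it
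\begin{enumerate}[nosep,label=(\alph*)]
\item accepts if every valuation of $Z$ is $\sim_K$-equivalent to a valuation of
$Z'$, and
\item rejects if some sequence of transitions is possible from $(q,Z)$ but not
from $(q,Z')$.
\end{enumerate}
If the procedure runs in polynomial time, then $\mathrm P=\mathrm{NP}$.
\end{theorem}
\begin{proof}
Given a graph with $m$ edges and an integer $1\le b\le m$, it is NP-complete to
decide whether some cut has more than $b$ edges~\cite{GJS76}. Take variables
$p_1,\dots,p_{2m}$, where $p_{2j-1}$ and $p_{2j}$ stand for the ends of edge $j$.
Let $\Delta(p)=(p_{2j}-p_{2j-1})_{1\le j\le m}$. Define two polytopes by
difference constraints:
\begin{align*}
P&:\quad 0\le p_i\le1,\quad p_i=p_{i'}\text{ if $i$ and $i'$ stand for the same vertex;}\\
P'&:\quad 0\le p_i\le b,\quad p_i\le p_{i'}\text{ if }\lceil i/2\rceil<\lceil i'/2\rceil .
\end{align*}
In $P'$ the $m$ pairs span intervals placed one after another in $[0,b]$, so
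$\Delta(P')=\{y\mid\|y\|_1\le b\}$. The convex function $\|\Delta(p)\|_1$ attains
its maximum over $P$ at a $0/1$ point, so this maximum is the size of a largest
cut. Hence $\Delta(P)\subseteq\Delta(P')$ if no cut has more than $b$ edges.
Otherwise some $y\in\{-1,0,1\}^m$ lies in $\Delta(P)\setminus\Delta(P')$.

Put $B=m+1$ and $\Pi=(2m+1)B$. The automaton has clocks $z_0,\dots,z_{2m}$ and
$x_1,\dots,x_{2m}$, and proceeds as follows.
\begin{itemize}[nosep]
\item It resets $z_1,\dots,z_{2m}$ in this order, without guards. It then takes
one of two transitions, whose diagonal guards say that the numbers
$p_i=z_0-z_i-iB$ form a point of $P$, respectively of $P'$. Every point of the
chosen polytope is possible, since the reset times $iB+p_i$ increase with $i$ and
lie in $(0,\Pi)$.
\item It goes through phases $1,\dots,m+1$, each a loop of one or more
\emph{rounds}. A round has $2m$ transitions, of which the $i$-th checks $z_i=\Pi$
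and resets $z_i$. In phase $\lceil i/2\rceil$ this transition also resets $x_i$.
In the $r$-th round overall, it fires at time $r\Pi+iB+p_i$.
\item It resets all the $z_i$, without a guard, and enters the state $q$.
\item From $q$ it makes $m$ steps. Step $j$ offers three transitions, with guards
$x_{2j-1}-x_{2j}=B+y_j$ for $y_j\in\{-1,0,1\}$.
\end{itemize}
Let $Z$ and $Z'$ be the zones reached at $q$, for $P$ and $P'$ respectively, with
$h=K+1$ rounds in every phase. Their valuations are given by
\[
  z_i=\delta,\qquad x_i=\tau+\delta-\bigl(\lceil i/2\rceil h\Pi+iB+p_i\bigr),
\]
where $p$ ranges over the polytope, $\delta\ge0$, and
$\tau\ge(m+1)h\Pi+2mB+p_{2m}$ is the time of entering $q$. This is a system of
difference constraints in $p$, $\tau$ and $\tau+\delta$, so both matrices can be
computed in polynomial time by shortest paths.

In these zones $x_{2j-1}-x_{2j}=B+\Delta(p)_j$. Clocks $x_i$ of different phases
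differ by more than $(h-1)\Pi\ge K$, in a fixed order, and every $x_i$ exceeds
$\delta$ by more than $K$. So the $\sim_K$-class of a valuation depends only on
$\delta$ and $\Delta(p)$. If no cut has more than $b$ edges, we are therefore in
case (a). Otherwise, the steps that spell a vector
$y\in\{-1,0,1\}^m$ of $\Delta(P)\setminus\Delta(P')$ put us in case (b).
\end{proof}

The theorem applies to the exact test of every simulation that contains $\sim_K$.
By Lemma~\ref{lem:bisim}, this includes those given by $\sqsubseteq_\Gg$ and
$\sqsubseteq^{LU}_\Gg$.

\subsection*{A lower bound on the number of nodes}

For fixed $n$, Theorem~\ref{thm:main} gives $\Oo(M^{n^2})$ nodes per state. More
expensive tests cannot do much better in the worst case.

\begin{theorem}\label{thm:lower}
For $M\ge2n$ there is a timed automaton with $n$ clocks, $M$-bounded atoms,
$\Oo(n^3M)$ states and no accepting state, with the following property. For every
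simulation, the enumeration stores at least $(M/2n)^{n^2}$ nodes, and at least
$(M/2n)^{n^2}/(nM)$ of them have the same state.
\end{theorem}
\begin{proof}
Let $B=\lfloor M/2n\rfloor$. The automaton first resets $x_n,\dots,x_1$ in this
order, reaching the zone $0\le x_1\le\dots\le x_n$. It then goes through the
$n^2$ pairs $(i,j)$ with $1\le i\le n$, $0\le j\le n$ and $i\ne j$. For each pair
it chooses $w_{ij}\in\{B,\dots,2B\}$ and checks the guard
\[
  x_j-x_i\le2B(j-i)+w_{ij}.
\]
The state records the sum of the choices so far. It ends in a state $q_s$, where
$s$ is the total, and there are at most $n^2B+1\le nM$ such states. From $q_s$
there are transitions to a sink with the guards $x_j-x_i\ge2B(j-i)+c$, for all
the pairs and all $c\in\{B,\dots,2B\}$.

The chosen guards are preserved by delays and imply $0\le x_1\le\dots\le x_n$. So
they define the zone $Z_w$ reached with the choices $w$. Fix $i\ge1$, put
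$w_{ii}=0$, and let $v_k=2Bk+w_{ik}-w_{i0}$. Since $w_{ib}\le w_{ia}+w_{ab}$ for
every pair $(a,b)$, we have $v\in Z_w$. This valuation satisfies the guards of
all pairs $(i,j)$ with equality.

If $w\ne w'$ have the same total, then $w_{ij}>w'_{ij}$ for some pair. The
transition to the sink for this pair and $c=w_{ij}$ is possible from $Z_w$ but
not from $Z_{w'}$. Thus no reachable node $(q_s,Z_w)$ is simulated by another. By
Lemma~\ref{lem:generic}, all $(B+1)^{n^2}\ge(M/2n)^{n^2}$ of them are stored.
\end{proof}

\section{A quadratic test for updateable timed automata}\label{sec:updates}

An \emph{updateable} timed automaton~\cite{BDFP04} allows simultaneous
assignments $x:=c$ with $c\in\mathbb N$ and $x:=y+c$ with $c\in\mathbb Z$. We
write an update as a pair $(\rho,a)$ that maps $v$ to $v\circ\rho+a$. Here $\rho$
is a renaming, $a\in\mathbb Z^{X_0}$, $a(0)=0$, and $a(x)\ge0$ whenever
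$\rho(x)=0$. A transition is enabled if its guard holds and the result is
non-negative. Reachability is undecidable in general.

We recall the analysis of~\cite{GMS19} in this notation. For an update $(\rho,a)$
and an atom $\varphi=(x-y\lleq c)$, let $\pre(\varphi)$ be the atom
$\rho(x)-\rho(y)\lleq c-a(x)+a(y)$. Call an atom \emph{trivial} if it has the
form $x-x\lleq c$, or $x-0\lleq c$ with $c<0$, or $0-x\lleq c$ with $c>0$. The
sets $\Gg(q)$ are the least sets such that, for every transition from $q$ to
$q'$, the set $\Gg(q)$ contains all non-trivial atoms among
\begin{itemize}[nosep]
\item the atoms of the guard and the atoms $\pre(0-x\le0)$ for $x\in X$, whose
conjunction is the enabling condition;
\item the atoms $\pre(\varphi)$ for $\varphi\in\Gg(q')$.
\end{itemize}
It is proved in~\cite{GMS19} that the relations $\sqsubseteq_{\Gg(q)}$ form a
simulation, and that one can decide whether all $\Gg(q)$ are finite. Their
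algorithm applies when they are. We assume this too, and let $M$ be such that all
atoms of all $\Gg(q)$ are $M$-bounded.

Reachable zones need no longer order the clocks, but they do after a translation.
With a path of the zone graph we associate an \emph{offset}
$o\in\mathbb Z^{X_0}$. It is initially $\mathbf 0$, and an update $(\rho,a)$
changes it to $o\circ\rho+a$. If the path ends in $(q,Z)$, let $W=Z-o$. For an
atom $\varphi=(x-y\lleq c)$, put $e(\varphi)=c-o(x)+o(y)$. Then
$w+o\models\varphi$ iff $w(x)-w(y)\lleq e(\varphi)$.

Call $\varphi$ \emph{tame} if $e(\varphi)>M$ implies that $x\le y$ throughout
$W$, and $e(\varphi)<-M$ implies that $x\ge y$ throughout $W$. In the first case
$\varphi$ is true on all of $Z$, and in the second it is false on all of $Z$.

\begin{lemma}\label{lem:offset}
For every path from the initial node to a node $(q,Z)$, the set $W$ is a
time-elapsed $M$-additive zone, $o(x)\ge-M$ for all $x$, and all atoms of
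$\Gg(q)$ are tame.
\end{lemma}
\begin{proof}
This is clear for the empty path. Assume it for some path, and extend the path by
a transition to $q'$ with update $(\rho,a)$. Primes refer to the extended path.

Trivial atoms are tame. This is obvious for $x-x\lleq c$. For $x-0\lleq c$ with
$c<0$, we have $e=c-o(x)<M$, and $x\ge0$ on $W$. For $0-x\lleq c$ with $c>0$, we
have $e=c+o(x)>-M$, and $0\le x$ on $W$.

So all atoms of the enabling condition are tame. Those with $|e|>M$ have a
constant truth value on $Z$, and that value is true because the successor is
non-empty. The others translate to a guard $g$ on $W$ with $M$-bounded atoms.
Hence $W'=\elapse{(W\cap g)\circ\rho}$, which is $M$-additive by
Lemma~\ref{lem:closure}.

Now let $\varphi=(x-y\lleq c)$ be in $\Gg(q')$ or be an atom $0-y\le0$. Then
$|c|\le M$, the atom $\pre(\varphi)$ is tame, and $e'(\varphi)=e(\pre(\varphi))$.
Suppose $e'(\varphi)>M$, so that $\rho(x)\le\rho(y)$ throughout $W$. If $y=0$,
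this forces $\rho(x)=0$, because $W$ is time-elapsed. But then
$e'(\varphi)=c-a(x)\le M$, a contradiction. So $y\ne0$. The inequality $x\le y$
holds on $W\circ\rho$, and it survives delays because $y\neq0$. It therefore
holds throughout $W'$.

Symmetrically, $e'(\varphi)<-M$ implies that $x\ne0$ and that $x\ge y$ throughout
$W'$. So the atoms of $\Gg(q')$ are tame. For the atom $0-y\le0$, the conclusion
$x\neq0$ is impossible, so $o'(y)=e'(\varphi)\ge-M$.
\end{proof}

Offsets may be unbounded, so we normalise them as well. Sort $X_0$ by offset, and
reduce to $2M+1$ every larger difference between consecutive offsets. Let
$\hat o$ be the resulting vector with $\hat o(0)=0$. The numbers $o(x)-o(y)$ and
$\hat o(x)-\hat o(y)$ are equal, or both above $2M$, or both below $-2M$. There
are at most $(n+1)!\,(2M+2)^n$ such vectors $\hat o$. Define
\[
  \hat Z=\Norm(W)+\hat o .
\]

\begin{lemma}\label{lem:hat}
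The set $\hat Z$ is a zone, and
$Z\sqsubseteq_{\Gg(q)}\hat Z\sqsubseteq_{\Gg(q)}Z$.
\end{lemma}
\begin{proof}
Take $w\in W$ and $\hat w\in\Norm(W)$ with $w\sim_M\hat w$. By
Theorem~\ref{thm:norm}, every element of either zone belongs to such a pair. Put
$v=w+o$ and $\hat v=\hat w+\hat o$.

We check that $\hat v\ge0$. If $o(x)\ge0$, then $\hat o(x)\ge0$. Otherwise
$\hat o(x)=o(x)\ge-M$, and either $\hat w(x)=w(x)$ or $\hat w(x)>M$. In all cases
$\hat v(x)\ge0$.

Let $\varphi=(x-y\lleq c)\in\Gg(q)$ and $\delta\ge0$. We have $w+\delta\in W$ and
$w+\delta\sim_M\hat w+\delta$. Put $e=e(\varphi)$ and
$\hat e=c-\hat o(x)+\hat o(y)$. If $|e|\le M$, then $\hat e=e$, so $v+\delta$ and
$\hat v+\delta$ agree on $\varphi$. If $e>M$, then $\hat e>M$. By tameness,
$x\le y$ holds in $w+\delta$, and hence in $\hat w+\delta$. So both $v+\delta$
and $\hat v+\delta$ satisfy $\varphi$. If $e<-M$, both violate it, for the
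symmetric reason.
\end{proof}

\begin{theorem}\label{thm:uta}
Let $\Aa$ be an updateable timed automaton whose sets $\Gg(q)$ are finite and
consist of $M$-bounded atoms. Keep with each node the offset of the path that
produced it, and discard $(q,Z)$ when $\hat Z\fleq_{L^*U^*}\hat Z'$ for a stored
node $(q,Z')$, with $L^*,U^*$ computed from $\Gg(q)$. This test takes time
$\Oo(n^2)$. The enumeration decides reachability, and stores at most
$(n+1)!\,(2M+2)^n\,\beta(n,M)$ nodes per state.
\end{theorem}
\begin{proof}
Offsets are updated in time $\Oo(n)$, and translating a canonical matrix takes
time $\Oo(n^2)$. So the running time follows from Theorem~\ref{thm:norm} and
Lemma~\ref{lem:hsw}. By Lemmas~\ref{lem:star} and~\ref{lem:hat}, an accepted pair
satisfies $Z\sqsubseteq_{\Gg(q)}Z'$, and Lemma~\ref{lem:generic} applies. The
stored nodes of a state have distinct pairs $(\Norm(W),\hat o)$, which gives the
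bound.
\end{proof}

\subsubsection*{Arbitrary zones}

The analysis of~\cite{GMS20} yields smaller sets $\Gg(q)$, which are finite for
more automata, such as those with bounded subtraction. Lemma~\ref{lem:offset}
does not cover them. We therefore give a normalisation that assumes nothing about
the zone, at the price of larger constants. It follows the idea of Frank and
Tardos~\cite{FT87} of shrinking weights by simultaneous Diophantine
approximation.

We use the following result of Lenstra, Lenstra and
Lov\'asz~\cite[(1.39)]{LLL82}. Given rationals $\alpha_1,\dots,\alpha_r$ and
$0<\varepsilon<1$, one can find in polynomial time integers $p_1,\dots,p_r,k$
with $|k\alpha_i-p_i|\le\varepsilon$ for all $i$ and
$1\le k\le2^{r(r+1)/4}\varepsilon^{-r}$.

\begin{proposition}\label{prop:lll}
Given a non-empty zone $Z$ and $M\ge1$ in binary, one can compute in polynomial
time a zone $Z^\flat\approx_MZ$ defined by atoms with constants of absolute value
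at most $2^{\Oo(n^4)}M$.
\end{proposition}
\begin{proof}
Let $z\in\mathbb Z^r$ list the constants of the canonical atoms of $Z$, so that
$r\le n(n+1)$. We will change these constants and keep the atoms otherwise as
they are. Put $N=n+1$, and write $z(I)=\sum_{i\in I}z_i$.

A class of $\sim_M$ is defined by difference constraints with real constants in
$[-M,M]$. It misses the zone iff the union of the two graphs has a simple
negative cycle. The weight of a simple cycle is $z(I)+h$, where $|I|\le N$ and
$|h|\le NM$. So replacing $z$ by $z'$ preserves $\approx_M$ provided that, for
all $I$ with $|I|\le N$, the sums $z(I)$ and $z'(I)$ are equal, or both above
$NM$, or both below $-NM$.

Let $D=2^{r^2}(4N)^r$, and let $\|\cdot\|$ be the maximum norm. Suppose that
$\|z\|>4NMD$. Approximate $\alpha=z/\|z\|$ with $\varepsilon=1/(4N)$, which gives
$p$ and $k\le D$. With $\lambda=\|z\|/k$ we obtain
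\[
  z=\lambda p+\eta,\qquad \|\eta\|\le\lambda/(4N),\qquad \lambda>4NM\ge8 .
\]
Let $\mu=\lfloor\lambda/2\rfloor$ and $z'=z-\mu p=(\lambda-\mu)p+\eta$. Take $I$
with $|I|\le N$. If $p(I)=0$, then $z'(I)=z(I)$. If $p(I)\ge1$, then both sums
are at least $\lambda/2-\lambda/4>NM$. The case $p(I)\le-1$ is symmetric. So $z'$
may replace $z$.

Moreover $z'=(1-\mu/\lambda)z+(\mu/\lambda)\eta$, where
$3/8\le\mu/\lambda\le1/2$ and $\|\eta\|\le\|z\|/8$. Hence
$\|z'\|\le\frac34\|z\|$. After polynomially many repetitions we reach
$\|z\|\le4NMD=2^{\Oo(n^4)}M$.
\end{proof}

\begin{corollary}
Let an updateable timed automaton come with any finite sets $\Gg(q)$ for which
the relations $\sqsubseteq_{\Gg(q)}$ form a simulation. Then reachability is
decided by a terminating enumeration whose test takes time $\Oo(n^2)$, after a
polynomial-time preprocessing of each zone.
\end{corollary}
\begin{proof}
Let $M\ge1$ bound the constants of all $\Gg(q)$. Compute the canonical matrix of
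$Z^\flat$ once for each node, and use the test
$Z^\flat\fleq_{L^*U^*}Z'^{\flat}$. By Lemmas~\ref{lem:bisim} and~\ref{lem:star},
it implies $Z\sqsubseteq_{\Gg(q)}Z'$. There are finitely many zones $Z^\flat$, so
the enumeration terminates.
\end{proof}

\section{Conclusion}

Reachable zones are almost additive along the order of their clocks. As a result,
diagonal constraints can be handled without splitting zones, with a test of the
same quadratic cost as in the diagonal-free case, and with a number of nodes
whose exponent in $M$ is optimal up to one. An exact test for the
$\Gg$-simulation remains intractable on reachable zones, unless
$\mathrm P=\mathrm{NP}$.

Our bounds concern the worst case. It remains to measure on benchmarks how many
more nodes the quadratic test stores than the exact one, and how the two are best
combined. We also leave open whether the automata of~\cite{GMS20} admit a
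quadratic normalisation with small constants.

\end{document}
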